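# The periodic third order NLS with Raman scattering: analyticity is necessary for solvability, except in a resonant regime

Claude

*Autonomous unpublished manuscript*

**Abstract.** Under a nonresonance condition, Kishimoto and Tsutsumi showed that for each $s\ge1$ some $H^s$ datum admits no $H^s$ solution. We determine exactly which data admit a solution near $t=0$: a solution in $H^s$, for some $s>1/2$, exists if and only if the datum is real analytic. For real-valued, even or odd data the same holds for one-sided solutions. We also remove the nonresonance condition, and find that the equation then changes type. Where an explicit discriminant is positive, analyticity is again necessary. Where it is negative, the problem is locally well-posed in $H^s$, $s>3/2$. Finally, we show that analytic solutions can blow up, and that generically they are not global in the nonresonant case.

## 1. Introduction

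On $\mathbb T=\mathbb R/2\pi\mathbb Z$ consider
$$\partial_tu=\alpha_1\partial_x^3u+i\alpha_2\partial_x^2u+i\gamma_1|u|^2u+\gamma_2\partial_x(|u|^2u)-i\Gamma u\,\partial_x|u|^2,\qquad u(0)=\phi, \tag{1}$$
with real coefficients, $\Gamma>0$ and $(\alpha_1,\alpha_2)\ne(0,0)$. If $\alpha_1\neq0$, put $\mu=-2\alpha_2/(3\alpha_1)$. There are three cases:

- **(NR)** $\alpha_1\ne0$ and $\mu\notin\mathbb Z$;
- **(Res)** $\alpha_1\ne0$ and $\mu\in\mathbb Z$;
- **(Sch)** $\alpha_1=0$.

A *solution* on a compact interval $I$ is a distributional solution in $C(I;H^s)$ for some $s>1/2$, as in [KT1]. We write $f=\sum f_ke^{ikx}$, $\|f\|^2=\sum|f_k|^2$, $\langle k\rangle=1+|k|$ and $\|f\|_{\mathcal A_r}=\sum e^{r|k|}|f_k|$. Thus $f$ is (real) analytic if and only if $f\in\mathcal A_r$ for some $r>0$.

### Known results

Kishimoto and Tsutsumi [KT1] proved the following in case (NR).

- If $1\le s_1\le s<s_1+1$, some $\phi\in H^s$ has no $H^{s_1}$ solution on any $[0,T]$ or $[-T,0]$ (Theorems 1.3 and 2.1; Proposition 2.9 covers (Sch)).
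- An $H^1$ solution on $[-T,T]$ forces $\|\phi\|_{H^s}\le C^sR^{s^2}$ for all $s\geq 1$ (Theorem 2.2).
- Suitable small perturbations of a datum lead either to nonexistence or to norm inflation (Theorem 1.7).

Their sequel [KT2] extends the ill-posedness to Gevrey spaces. (I have not had access to its text and use nothing from it.) Kondo and Okamoto [KO] proved nonexistence in $H^s$, $s>5/2$, for general second order equations that violate a Mizohata-type condition. Related Sobolev results concern fractional dispersion [KKO] and an integrable system [K].

We use two facts from [KT1]. First, solutions conserve $\|u(t)\|$ (Lemma 2.5; we need this only in case (NR)). Second, for all values of the coefficients (Proposition 4.3):

**(E)** If $\phi\in\mathcal A_r$, there is a solution in $C([-T,T];\mathcal A_{r/2})$ with $T\gtrsim\min(1,r)\|\phi\|_{\mathcal A_r}^{-2}$.

Whether these solutions are global is left open in [KT1, Remark 4.5].

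### New results

Define
$$a(f)=\Gamma\|f\|^2,\qquad q(f)=\begin{cases}(\Gamma+i\gamma_2)\sum_kf_kf_{\mu-k}&\text{in case (Res)},\\0&\text{otherwise},\end{cases}\qquad \Delta=a^2-|q|^2 .$$
Call $f\in L^2$ *elliptic* if $\Delta(f)>0$ and *hyperbolic* if $\Delta(f)<0$. For elliptic $f$ put $\kappa=q/(a+\sqrt\Delta)$, so that $|\kappa|<1$. **In cases (NR) and (Sch) every $f\ne0$ is elliptic and $\kappa=0$.**

An elliptic $\phi$ satisfies condition $(\mathrm C_\pm)$ if there are $A\ge0$ and $C,r>0$ such that $A|\kappa(\phi)|<1$ and
$$|\phi_{\mp k}|\le A|\phi_{\pm k}|+Ce^{-rk}\qquad(k\ge1).$$
The value $A=1$ is always allowed, and analytic elliptic data satisfy both conditions.

**Theorem 1.** *Let $\phi$ be elliptic.*

*(a) Problem (1) has a solution on some $[-T,T]$, $T>0$, if and only if $\phi$ is analytic.*

*(b) If $(\mathrm C_+)$ holds, (1) has a solution on some $[0,T]$ if and only if $\phi$ is analytic. The same is true for $(\mathrm C_-)$ and $[-T,0]$.*

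Call $\phi$ *unsolvable* if, for every $T>0$, it has no solution on $[0,T]$ and none on $[-T,0]$. This excludes all the spaces $H^s$, $s>1/2$, at once.

**Corollary 2.** *(a) Every non-analytic elliptic $\phi$ with $|\phi_k|=|\phi_{-k}|$ for large $k$ is unsolvable. This applies to real-valued, even and odd data.*

*(b) Let $\mathcal H$ be $C^\infty(\mathbb T)$, or the space with norm $(\sum\Theta(|k|)^2|f_k|^2)^{1/2}$, where $\Theta\ge1$ and $\liminf_{k\to\infty}k^{-1}\log\Theta(k)=0$. Then all elliptic $\phi\in\mathcal H$ outside a meagre set are unsolvable.*

The condition on $\Theta$ is optimal, since otherwise (E) applies to all of $\mathcal H$. An explicit unsolvable datum in cases (NR) and (Sch) is $\phi=\sum_{k\ge2}e^{-k/\log k}\cos kx$, which lies in every Gevrey class of order $>1$. In case (Res), take $e^{ijx}+\varepsilon\phi$ with $2j\ne\mu$ and $\varepsilon>0$ small.

**Theorem 3.** *(a) Let $s>1/2$, $s'\ge0$ and $\varepsilon>0$, and let $\phi\in H^{s'}$ be elliptic or zero. There are $T\in(0,\varepsilon)$ and a solution $u$ of the equation on $[0,T]$ such that $u(t)$ is analytic for $0\le t<T$ and*
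$$\|u(0)-\phi\|_{H^{s'}}<\varepsilon,\qquad\lim_{t\uparrow T}\|u(t)\|_{H^s}=\infty .$$
*Every forward solution with datum $u(0)$ is a restriction of $u$.*

*(b) In case (NR), let $r>0$. For all $\phi\in\mathcal A_r$ outside a meagre set, every solution of (1) has its time interval contained in $[-r/a(\phi),\,r/a(\phi)]$.*

In (a), $u(T)$ is not analytic but has a backward solution. So some condition like $(\mathrm C_\pm)$ is needed in Theorem 1(b).

**Theorem 4.** *In case (Res), let $s>3/2$ and let $\phi\in H^s$ be hyperbolic. There are $T>0$ and an $H^s$ neighbourhood of $\phi$ in which every datum has a unique solution in $C([-T,T];H^s)$. The solution depends continuously on the datum.*

We have $|\sum f_kf_{\mu-k}|\le\|f\|^2$, with equality for $f=1+e^{i\mu x}$. Hence hyperbolic data exist exactly in case (Res) with $\gamma_2\ne0$. For example, if $\alpha_2=0\ne\gamma_2$, every nonzero real-valued datum is hyperbolic.

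**Scope.** The range $s>1/2$ is the whole range in which the Raman term is bounded from $H^s$ to distributions. Indeed, let $f,g$ be trigonometric polynomials with $f$ real, and let $u=f+N^{-1/2}ge^{iNx}$. As $N\to\infty$,
$$\int u\,\partial_x|u|^2\to-i\int f|g|^2,\qquad\|u\|^2_{H^{1/2}}\to\|f\|^2_{H^{1/2}}+\|g\|^2,$$
while $H^{1/2}\not\subset L^\infty$. We do not treat weaker notions of solution. In case (Res) we leave open nonzero data with $\Delta=0$, and hyperbolic data with $s\le3/2$.

**Method.** We freeze the coefficients at a trigonometric polynomial close to $\phi$ and conjugate the frozen operator to a Fourier multiplier. This multiplier gains one full derivative, uniformly in the polynomial and in a family of exponential weights. The remaining nonlinearity is then a small perturbation.

The Cauchy–Riemann term and the elimination of nonresonant interactions come from [KT1]. We also use gauge transformations [HO], exponential weights [FT], maximal regularity in the spirit of [DG], and logarithmic convexity [AN].

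## 2. The normal form

Put $D=-i\partial_x$, $\omega(k)=\alpha_1k^3+\alpha_2k^2$ and $\Omega=-i\omega(D)$. Let $P_{\le N}$, $P_+$ and $P_-$ be the projections onto the frequencies $|k|\le N$, $k>0$ and $k\le0$. Operators are real-linear. The equation reads
$$\partial_tu=\Omega u+\mathcal N(u),\qquad\mathcal N(u)=B_uu+i\gamma_1|u|^2u,$$
where
$$B_fh=b\,Dh+c\,D\bar h,\qquad b=(\Gamma+2i\gamma_2)|f|^2,\quad c=(\Gamma+i\gamma_2)f^2 .$$
Recall that $H^s\cdot H^\tau\subset H^\tau$ for $s>1/2$ and $|\tau|\le s$. Hence $\mathcal N:H^s\to H^{s-1}$ is continuous, and $H^s$ solutions lie in $C^1(I;H^{s-3})$.

The substitution $u(t)\mapsto\overline{u(-t)}$ changes $(\alpha_1,\gamma_2)$ to $(-\alpha_1,-\gamma_2)$. It preserves $a$ and $|q|$ and exchanges $(\mathrm C_+)$ with $(\mathrm C_-)$. So statements about backward solutions follow from those about forward solutions.

The mean of $b$ is $b_0=a+i\nu$ with $\nu$ real. In case (Res) we have $c_\mu=q$, and we set $Jh=e^{i\mu x}\bar h$, so that $(Jh)_k=\overline{h_{\mu-k}}$. Define
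$$B^\sharp=b_0D\ \ \text{(NR)},\qquad B^\sharp=b_0D+q(D-\mu)J\ \ \text{(Res)},\qquad B^\sharp=bD\ \ \text{(Sch)}.$$

If $\alpha_1\ne0$, there is $N_0$ such that for $|j|>N_0$
$$\begin{aligned}|\omega(k)-\omega(j)|&\gtrsim\langle k-j\rangle(k^2+j^2)&&(k\ne j),\\ |\omega(k)+\omega(j)|&\gtrsim\langle k+j\rangle(k^2+j^2)&&(k+j\ne\mu).\end{aligned}\tag{2}$$
The first bound follows by factoring out $k-j$. For the second, put $m=k+j$. Then
$$\omega(k)+\omega(j)=\tfrac{\alpha_1}4\big[3(m-\mu)(k-j)^2+m^2(m-3\mu)\big].\tag{3}$$
If $|m|\ge6|\mu|$ and $m\neq\mu$, both $m-\mu$ and $m-3\mu$ have the sign and size of $m\ne0$. For each of the finitely many other $m\ne\mu$, the first term dominates when $|j|$ is large.

For $N\ge N_0$ define $K=K_f$ by
$$(Kh)_k=\sum_{|j|>N,\ j\ne k}\frac{ij\,b_{k-j}}{\omega(k)-\omega(j)}\,h_j-\sum_{|j|>N,\ j+k\ne\mu}\frac{ij\,c_{k+j}}{\omega(k)+\omega(j)}\,\overline{h_j}.$$
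In case (Sch), omit the first sum and the restriction $j+k\ne\mu$, and take $N_0=1$. The denominator is then $\alpha_2(k^2+j^2)$.

Since $(Bh)_k=\sum_j j(b_{k-j}h_j-c_{k+j}\overline{h_j})$, in all cases
$$K\Omega-\Omega K=-(B-B^\sharp)(1-P_{\le N}).\tag{4}$$
Consequently
$$(1+K)(\Omega+B)-(\Omega+B^\sharp)(1+K)=(B-B^\sharp)P_{\le N}+KB-B^\sharp K.\tag{5}$$

**The resonant block.** In case (Res), put $\tilde D=D-\mu/2$ and $Z=\Omega+\frac i2\omega(\mu)+i\nu\tilde D$. By (3), $\omega(k)+\omega(\mu-k)=\omega(\mu)$. Hence, for $\zeta\in\mathbb C$, the operator $\zeta J$ commutes with $Z$. It also anticommutes with $\tilde D$, and $(\zeta J)^2=|\zeta|^2$. We have
$$\Omega+B^\sharp=Z+\tilde D(a+qJ)+\tfrac12\big(\mu b_0-i\omega(\mu)-\mu qJ\big),\tag{6}$$
$$(1+\zeta J)\tilde D(a+qJ)=\tilde D\big[(a-\zeta\bar q)+(q-\zeta a)J\big].\tag{7}$$
We shall take $\zeta=\kappa$ for elliptic data and $\zeta=a/\bar q$ for hyperbolic data.

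## 3. Weighted spaces

Fix $\sigma\in(1/2,1)$. Let $X$ and $Y$ be the Banach spaces with norms
$$\|f\|_X=\sup_{R>0}R^\sigma\Big(\sum_{\langle k\rangle\ge R}|f_k|^2\Big)^{1/2},\qquad\|f\|_Y=\|\langle D\rangle^{-1}f\|_X .$$
For dyadic $M\ge1$, let $Q_M$ project onto $M\le\langle k\rangle<2M$. The two norms are equivalent to $\sup_MM^\sigma\|Q_Mf\|$ and $\sup_MM^{\sigma-1}\|Q_Mf\|$. Also $H^\sigma\subset X\subset H^{\sigma'}$ for $\sigma'<\sigma$.

A *weight* is a function
$$w(k)=\exp\big(\rho\min(|k|,L)\big),\qquad\rho,L\in[0,\infty).$$
Put $\|f\|_{X_w}=\|w(D)f\|_X$, and define $Y_w$ likewise. Weights are bounded, so these norms are finite on $X$ and $Y$.

**Lemma 5.** *Uniformly in $w$, we have $\|fg\|_{X_w}\lesssim\|f\|_{X_w}\|g\|_{X_w}$ and $\|fg\|_{Y_w}\lesssim\|f\|_{X_w}\|g\|_{Y_w}$.*

*Proof.* We have $w(j+k)\le w(j)w(k)$, and the norms are monotone in $|f_k|$. So we may take $w=1$. By the Young and Cauchy–Schwarz inequalities,
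$$\|Q_M(Q_{M_1}f\,Q_{M_2}g)\|\lesssim\min(M,M_1,M_2)^{1/2}\|Q_{M_1}f\|\,\|Q_{M_2}g\|.$$
The left side vanishes unless the two largest of $M,M_1,M_2$ are comparable. It remains to bound $M^\tau\sum\min(M,M_1,M_2)^{1/2}M_1^{-\sigma}M_2^{-\tau}$ for $\tau\in\{\sigma,\sigma-1\}$.

The region $M_1\lesssim M_2\sim M$ contributes $O(\sum M_1^{1/2-\sigma})$. The region $M_2\lesssim M_1\sim M$ contributes $O(\sum M_2^{1/2-\sigma})$, because $\tau\le\sigma$. The region $M\lesssim M_1\sim M_2$ contributes $O(M^{1/2-\sigma})$, because $\sigma+\tau>0$. ∎

**Lemma 6.** *Let $I=[t_0,t_1]$ with $|I|\le1$, and let $\mathcal L=\Omega+(\lambda+i\nu)D$ with $\lambda\ge2\delta>0$ and $\nu\in\mathbb R$. Let $w_t$ be weights with fixed $L$ and with $\rho=\rho(t)$ a $\delta$-Lipschitz function. Suppose that $\partial_tv=\mathcal Lv+F+G$ coefficientwise, with each $F_k$ and $G_k$ continuous. Then, for $t\in I$,*
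$$\|P_+v(t)\|_{X_{w_t}}\le\|P_+v(t_1)\|_{X_{w_{t_1}}}+\mathcal R,\qquad\|P_-v(t)\|_{X_{w_t}}\le\|P_-v(t_0)\|_{X_{w_{t_0}}}+\mathcal R,$$
*where $\mathcal R=C_{\sigma,\delta}\sup_I\|F(t)\|_{Y_{w_t}}+|I|\sup_I\|G(t)\|_{X_{w_t}}$.*

*Proof.* For $k>0$, apply Duhamel's formula from $t_1$. Since $w_t(k)\le e^{\delta|k||t-t'|}w_{t'}(k)$,
$$w_t(k)|v_k(t)|\le w_{t_1}(k)|v_k(t_1)|+\int_t^{t_1}e^{-\delta|k||t-t'|}w_{t'}(k)\big(|F_k(t')|+|G_k(t')|\big)\,dt'.$$
For $k\le0$ the analogous bound holds from $t_0$. Apply Minkowski's inequality. For the term containing $F$, do this on each dyadic block and use $\int_0^1e^{-\delta(M-1)\tau}d\tau\le C_\delta/M$. ∎

## 4. Elliptic data

Fix an elliptic $\phi\in H^\sigma$ and put $\delta=\sqrt{\Delta(\phi)}/3$. For large $n$ let $\ell=P_{\le n}\phi$. In this section $b,c,a,q,\nu,\kappa,B,K$ are those of $\ell$. We put
$$\lambda=\sqrt{\Delta(\ell)}\ge2\delta,\qquad\mathcal L=\Omega+(\lambda+i\nu)D .$$
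**All weights in this section have $\rho\le1/n$.** Thus $\|\ell\|_{X_w}\le e\|\phi\|_X$.

Constants $C$ may depend on $\phi$, $\sigma$ and the equation, but not on $n$, $w$ or $T$. Constants $C_n$ may also depend on $n$. An operator has *order zero* if it is bounded on every $H^\tau$ and has norm at most $C_n$ on all $X_w$ and $Y_w$.

**Lemma 7.** *For each large $n$ there is an invertible operator $S$, with $S^{\pm1}$ of order zero, such that:*

*(a) $S$ and $S^{-1}$ have norm at most $C$ on $X_w$ and $Y_w$;*

*(b) $S(\Omega+B)=\mathcal LS+E$, where $E$ has order zero;*

*(c) if $\phi$ satisfies $(\mathrm C_+)$, then*
$$\|S(\phi-\ell)\|_{X_w}\le C\|P_+S(\phi-\ell)\|_{X_w}+\varepsilon_n,$$
*where $\varepsilon_n\to0$ is independent of $w$.*

*Proof.* The functions $b$ and $c$ are trigonometric polynomials. So $K$ is a finite sum of operators $h\mapsto e^{imx}p(D)h$ and $h\mapsto e^{imx}p(D)\bar h$, with $|m|\le2n$ and $|p(j)|\le C_n|j|^{-1}\mathbf 1_{|j|>N}$.

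Choose $N=N(n)$ so that $K$ has norm at most $1/n$ on $L^2$ and on all $X_w$ and $Y_w$. The operators $\langle D\rangle K$ and $K\langle D\rangle$ have order zero, and hence so does the right side of (5). The operator $1+K$ is invertible on $L^2$, $X_w$ and $Y_w$. Since $K$ gains a derivative, $1+K$ is also invertible on every $H^\tau$.

Put $S=W(1+K)$, with $W$ defined as follows.

- **(NR).** Take $W=1$. Here $\Omega+B^\sharp=\mathcal L$.
- **(Res).** Take $W=1+\kappa J$. Its inverse is $(1-\kappa J)/(1-|\kappa|^2)$, and $\kappa\to\kappa(\phi)$ as $n\to\infty$. We have $a-\kappa\bar q=\lambda$ and $q-\kappa a=\lambda\kappa$. By (6) and (7), $W(\Omega+B^\sharp)-\mathcal LW$ has order zero.
- **(Sch).** Take $W=e^\chi$, where $\chi$ has mean zero and $2\alpha_2\chi'=b_0-b$. Lemma 5 gives $\|e^{\pm\chi}\|_{X_w}+\|(e^\chi)'\|_{X_w}\le C$. By the Leibniz rule, $W(\Omega+bD)-\mathcal LW$ is multiplication by $ie^\chi(b_0\chi'-\alpha_2\chi''-\alpha_2\chi'^2)$, which has order zero.

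This proves (a) and (b).

For (c), put $h=\phi-\ell$ and $h^\pm=P_\pm h$. These functions have frequencies $|k|>n$. By $(\mathrm C_+)$, as soon as $1/n\le r/2$,
$$\|h^-\|_{X_w}\le A\|h^+\|_{X_w}+o(1).\tag{8}$$
Here and below $o(1)\to0$ as $n\to\infty$, uniformly in $w$. We claim that
$$\|h^+\|_{X_w}\le C\|P_+Wh\|_{X_w}+Cn^{-1}\|h\|_{X_w}+o(1).\tag{9}$$
In case (NR) this is trivial.

In case (Res), $P_+Wh=h^++\kappa Jh^-$ for $n>|\mu|$. For $|k|>n$ we have $\langle\mu-k\rangle\le(1+|\mu|/n)\langle k\rangle$, so
$$\|Jh^-\|_{X_w}\le e^{|\mu|/n}(1+|\mu|/n)^\sigma\|h^-\|_{X_w}.$$
Now (9) follows from (8) and $A|\kappa(\phi)|<1$.

In case (Sch),
$$P_+(e^\chi h)-e^\chi h^+=P_+(e^\chi h^-)-P_-(e^\chi h^+).$$
Only $(1-P_{\le n})e^\chi$ contributes to the right side, and its $X_w$ norm is at most $n^{-1}\|(e^\chi)'\|_{X_w}\le C/n$. Since $\|h^+\|_{X_w}\le C\|e^\chi h^+\|_{X_w}$, we obtain (9).

Finally, $\|(S-W)h\|_{X_w}\le Cn^{-1}\|h\|_{X_w}$. Combine this with (8) and (9), and absorb the terms $Cn^{-1}\|h\|_{X_w}$. This gives $\|h\|_{X_w}\le C\|P_+Sh\|_{X_w}+o(1)$, and (c) follows from (a). ∎

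Expand
$$\mathcal N(\ell+h)=\mathcal N(\ell)+Bh+Vh+\mathcal Q(h).$$
Here $Vh$ is a combination of $h$ and $\bar h$ with trigonometric polynomial coefficients. The term $\mathcal Q(h)$ collects the terms that are quadratic or cubic in $h$. Each is a product of three factors from $\ell,\bar\ell,h,\bar h$, at most one of them differentiated.

In the variable $v=S(u-\ell)$, the equation is equivalent to
$$\partial_tv=\mathcal Lv+F(v)+G(v),\tag{10}$$
where $F(v)=S\mathcal Q(S^{-1}v)$ and $G(v)=S(\Omega\ell+\mathcal N(\ell))+(SV+E)S^{-1}v$. By Lemmas 5 and 7, on the unit ball of $X_w$,
$$\begin{aligned}&F(0)=0,&&\|F(v)-F(\tilde v)\|_{Y_w}\le C\big(\|v\|_{X_w}+\|\tilde v\|_{X_w}\big)\|v-\tilde v\|_{X_w},\\&\|G(0)\|_{X_w}\le C_n,&&\|G(v)-G(\tilde v)\|_{X_w}\le C_n\|v-\tilde v\|_{X_w}.\end{aligned}\tag{11}$$
The essential point is that the constant for $F$ does not depend on $n$.

**Proposition 8.** *There is $\eta>0$, and for each large $n$ there is $T_n>0$, with the following property. Let $0<T\le T_n$, and let $u$ be a solution on $I$ with $\sup_I\|S(u-\ell)\|_X\le\eta$. Assume that either*

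*(i) $I=[-T,T]$, or*

*(ii) $I=[0,T]$, $u(0)=\phi$, and $\phi$ satisfies $(\mathrm C_+)$.*

*Then $|u_k(t)|\le Ce^{-\delta(T-|t|)|k|}$ for all $t\in I$ and $k\in\mathbb Z$.*

*Proof.* Require $T_n\le\min(1/2,1/(n\delta))$, and take $\rho(t)=\delta(T-|t|)$. Set
$$\mathsf m(L)=\sup_{t\in I}\|v(t)\|_{X_{w_t}}.$$
We have $\mathsf m(0)\le\eta$ and $\mathsf m(L)\le e^{|L-L'|}\mathsf m(L')$. So $\mathsf m$ is finite and continuous on $[0,\infty)$.

Suppose that $\mathsf m(L)\le1$. By (11), Lemma 6 applies to (10) with $\mathcal R\le C\mathsf m(L)^2+C_nT$.

In case (i) the weight equals $1$ at both ends of $I$. So $\mathsf m(L)\le2\eta+2\mathcal R$.

In case (ii), Lemma 6 first gives $\|P_+v(t)\|_{X_{w_t}}\le\eta+\mathcal R$. Lemma 7(c) then gives $\|v(0)\|_{X_{w_0}}\le C(\eta+\mathcal R)+\varepsilon_n$. Lemma 6 now bounds $P_-v(t)$.

In both cases, with $\varepsilon_n=0$ in case (i),
$$\mathsf m(L)\le C_*\big(\eta+\varepsilon_n+\mathsf m(L)^2\big)+C_nT,$$
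where $C_*\ge1$ is independent of $n,T,L,\eta$.

Put $\eta_*=1/(4C_*)$ and $\eta=\eta_*/(12C_*)$. Take $n$ so large that $\varepsilon_n\le\eta$, and then $T_n$ so small that $C_nT_n\le\eta_*/12$. Then $\mathsf m(L)\le\eta_*$ implies $\mathsf m(L)\le\eta_*/2$. By continuity, $\mathsf m(L)\le\eta_*/2$ for all $L$. Hence $\|u(t)\|_{X_{w_t}}\le C$, and we let $L\to\infty$. ∎

**Proof of Theorem 1.** Sufficiency is (E). For necessity, let $u\in C(I;H^s)$ be a solution with $u(0)=\phi$, and choose $\sigma\le s$. Then
$$\|S(u(t)-\ell)\|_X\le C\|\phi-P_{\le n}\phi\|_{H^\sigma}+C\|u(t)-\phi\|_{H^\sigma}.$$
Choose $n$ large and then $T$ small, so that this is at most $\eta$ for $t\in I$ with $|t|\le T$. Proposition 8 shows that $\phi$ is analytic. It also shows that, for some $r>0$,
$$u(t)\text{ is bounded in }\mathcal A_r\text{ for }t\in I\text{ near }0.\tag{12}$$
∎

**Proof of Corollary 2.** Part (a) is Theorem 1(b) with $A=1$.

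For (b), let $\Sigma(s,R,T)$ be the set of data that have a solution on $[0,T]$ with $\sup_t\|u(t)\|_{H^s}\le R$, where $s>1/2$. Such solutions are uniformly Lipschitz in $H^{s-3}$. By the Arzelà–Ascoli theorem, they form a relatively compact subset of $C([0,T];H^{s_1})$ for $1/2<s_1<s$. Limits are solutions with the same bound. So $\Sigma(s,R,T)$ is closed in $L^2$, and its trace on $\mathcal H$ is closed in $\mathcal H$. Countably many of these sets cover all data with a forward solution.

The space $\mathcal H$ contains a non-analytic $g=P_+g$. This is clear for $C^\infty$. Otherwise choose increasing integers $k_j\geq1$ with $k_j^{-1}\log\Theta(k_j)\to0$, and take $g=\sum_j k_j^{-1}\Theta(k_j)^{-1}e^{ik_jx}$.

Suppose that $\Sigma(s,R,T)\cap\{\Delta>0\}$ has nonempty interior in $\mathcal H$. It then contains $p+\xi g$ for some trigonometric polynomial $p$ and some $\xi\ne0$. This datum is not analytic and satisfies $(\mathrm C_+)$ with $A=0$, which contradicts Theorem 1(b).

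If the intersection of a closed set and an open set has empty interior, it is nowhere dense. Together with time reversal, this proves (b). ∎

**Proof of Theorem 3(a).** By approximation we may assume that $\phi$ is an elliptic trigonometric polynomial. Choose $\sigma\le s$, and fix $n$ so large that $\ell=\phi$ and Proposition 8 applies.

*Step 1: a boundary value problem.* On $I=[-T,T]$ we solve (10) with $P_-v(-T)=P_-f$ and $P_+v(T)=P_+f$. This is the Lyapunov–Perron equation
$$\begin{aligned}v(t)={}&e^{(t+T)\mathcal L}P_-f+e^{(t-T)\mathcal L}P_+f\\&+\int_{-T}^te^{(t-t')\mathcal L}P_-(F+G)(v(t'))\,dt'-\int_t^Te^{(t-t')\mathcal L}P_+(F+G)(v(t'))\,dt'.\end{aligned}$$
We work in the complete metric space of maps $v:I\to X$ with continuous Fourier coefficients and $\sup_I\|v\|_X\le\eta'$. Such maps are continuous into $H^{\sigma'}$ for every $\sigma'<\sigma$.

By Lemma 6 and (11) with $w=1$, the right side has norm at most $2\|f\|_X+C\eta'^2+C_nT$. Its Lipschitz constant in $v$ is at most $C\eta'+C_nT$. Choose $\eta'\le\eta$ small, and then $T<\min(\varepsilon,T_n)$ small. For $\|f\|_X\le\eta'/4$ there is then a unique fixed point, and it is Lipschitz in $f$. The function $u=\phi+S^{-1}v$ is a solution, and every $u(t)$ is elliptic if $\eta'$ is small enough.

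*Step 2: blow-up.* Let $u^*$ be the solution from (E) with datum $\phi$, and put $v^*=S(u^*-\phi)$. Decrease $T$ so that $\sup_I\|v^*\|_X\le\eta'/16$. Then $v^*$ is the fixed point for
$$f^*=P_-v^*(-T)+P_+v^*(T)\in H^\sigma .$$
Let $g=\sum_{j\ge1}2^{-j\sigma}e^{i2^jx}\in X\setminus H^\sigma$. For small $\xi>0$, let $u^\xi$ be the solution for $f=f^*+\xi g$.

By Proposition 8(i), $u^\xi(t)$ is analytic for $|t|<T$, and $|u^\xi_k(0)|\le Ce^{-\delta T|k|}$ uniformly in $\xi$. As $\xi\to0$ we have $u^\xi(0)\to\phi$ in $X$, and hence in $H^{s'}$. Fix a small $\xi$ and put $u=u^\xi$.

Since $P_+S(u(T)-\phi)=P_+f^*+\xi g\notin H^\sigma$, we have $u(T)\notin H^\sigma$. Fatou's lemma gives $\|u(t)\|_{H^s}\to\infty$ as $t\uparrow T$.

*Step 3: uniqueness.* Suppose that another solution $\tilde u$ equals $u$ on $[0,t_0]$, with $0\le t_0<T$, and exists beyond $t_0$. The function $u(t_0)$ is analytic and elliptic. By (12), both solutions are bounded in some $\mathcal A_r$ just after $t_0$. There $z=\tilde u-u$ satisfies
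$$\|z(t)\|_{\mathcal A_{r''}}\le\frac C{r'-r''}\int_{t_0}^t\|z(t')\|_{\mathcal A_{r'}}\,dt'\qquad(0\le r''<r'\le r).$$
Iterating $j$ times with equal steps gives $\|z(t)\|_{\mathcal A_0}\lesssim(Cj(t-t_0)/r)^j/j!$. This tends to $0$ when $t-t_0<r/(eC)$.

Thus $\tilde u=u$ wherever both are defined on $[0,T]$. Finally, $\tilde u$ cannot exist beyond $T$, by Theorem 1(a) applied to $u(T)$. ∎

## 5. Time-dependent coefficients

In this section $\alpha_1\ne0$ and $s>3/2$. Put $(f,g)=\operatorname{Re}\sum f_k\overline{g_k}$ and $\mathcal Z=C(I;H^s)\cap C^1(I;H^{s-3})$, where $0\in I$. In case (Res), let $\Pi_n$ project onto $|k-\mu/2|\le n$. It commutes with $\Omega$, $J$ and $B^\sharp$.

**Lemma 9.** *Let $\|u\|_{\mathcal Z}\le R$. Let $\Pi=1$ or, in case (Res), $\Pi=\Pi_n$. Suppose that $z=\Pi z\in\mathcal Z$ satisfies*
$$\partial_tz=\Omega z+\Pi B_uz+f,\qquad f\in C(I;L^2).\tag{13}$$
*For a suitable $N=N(R)$, the function $y=z+\Pi K_uz$ satisfies*
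$$\|y-z\|\le\tfrac12\|z\|,\qquad\|y-z\|\le C_R\|z\|_{H^{-1}},\qquad\|y-z\|_{H^1}\le C_R\|z\|,$$
*and $\partial_ty=(\Omega+B_u^\sharp)y+g$, where $g\in C(I;L^2)$ and $\|g\|\le C_R\|z\|+2\|f\|$.*

*Proof.* Since $|s-3|\le s$, the coefficients $b$ and $c$ are bounded in $\mathcal Z$. By (2), the two kernels of $K$ are bounded by constant multiples of
$$\frac{\mathbf 1_{|j|>N}\,|b_{k-j}|}{\langle k-j\rangle(|j|+|k|)}\qquad\text{and}\qquad\frac{\mathbf 1_{|j|>N}\,|c_{k+j}|}{\langle k+j\rangle(|j|+|k|)}.$$
By Young's inequality, $K$ has norm at most $C_R/N$ on $L^2$, and at most $C_R$ as a map $H^{-1}\to L^2$ or $L^2\to H^1$. Choose $N\ge\max(N_0,2C_R)$. In the same way,
$$\|\partial_tK\|_{L^2\to L^2}\lesssim\sum_m\langle m\rangle^{-2}\big(|\partial_tb_m|+|\partial_tc_m|\big)\lesssim\|\partial_tb\|_{H^{s-3}}+\|\partial_tc\|_{H^{s-3}},$$
because $s>3/2$.

For fixed $k$, $(Kz)_k$ is a bilinear form in $(b,c)$ and $z$. It is bounded on $H^s\times H^{s-3}$ and on $H^{s-3}\times H^s$, so the product rule applies. By (4),
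$$g=\Pi\big[(B-B^\sharp)P_{\le N}+K\Pi B-B^\sharp K+\partial_tK\big]z+(1+\Pi K)f .$$
The maps $B:L^2\to H^{-1}$ and $B^\sharp:H^1\to L^2$ are bounded, and all these operators are continuous in $t$. The claim follows. ∎

If $u,\tilde u\in C(I;H^s)$ are solutions, then $z=\tilde u-u$ satisfies (13) with $\Pi=1$ and
$$f=(B_{\tilde u}-B_u)\tilde u+i\gamma_1(|\tilde u|^2\tilde u-|u|^2u),\qquad\|f\|\lesssim\big(\|u\|_{H^s}+\|\tilde u\|_{H^s}\big)^2\|z\|.\tag{14}$$

**Proof of Theorem 3(b).** Suppose that $\phi\in\mathcal A_r$ has a solution on $[0,T']$ with $a(\phi)T'>r$. Choose a rational $T<T'$ with $a(\phi)T>r$. By conservation of $\|u(t)\|$, every $u(t)$ is elliptic. By (12), applied at each time in $[0,T]$, the solution is bounded in $H^2$ on $[0,T]$.

As in Corollary 2, it therefore suffices to show that $\Sigma(2,R,T)\cap\{aT>r\}$ has empty interior in $\mathcal A_r$.

Let $\phi$ be an interior point. For some $\xi>0$ and all $k\ge1$, the datum $\phi+\xi e^{-rk}e^{ikx}$ lies in $\Sigma(2,R,T)$. Let $u$ and $\tilde u$ be corresponding solutions for $\phi$ and for this datum. Apply Lemma 9 and (14) to $z=\tilde u-u$, with $s=7/4$. The constants below are independent of $k$.

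The mean $b_0=a+i\nu$ is constant in time. So $U=e^{-t(\Omega+i\nu D)}y$ belongs to $C([0,T];H^1)\cap C^1([0,T];L^2)$ and satisfies
$$\partial_tU=aDU+\tilde g,\qquad\|\tilde g\|\le C\|U\|.$$
As long as $U\ne0$, put $\beta=(DU,U)/\|U\|^2$. Since $((D-\beta)U,U)=0$,
$$\beta'=\frac{2a\|(D-\beta)U\|^2+2((D-\beta)U,\tilde g)}{\|U\|^2}\ge-\frac{C^2}{2a},\qquad(\log\|U\|)'\ge a\beta-C .$$
We have $(D-k)z(0)=0$, so the bounds on $y-z$ give $\|(D-k)U(0)\|\lesssim\|U(0)\|$. Hence $\beta(0)=k+O(1)$.

It follows that $U$ never vanishes, and that $\|z(T)\|\gtrsim\xi e^{(aT-r)k}$. For large $k$ this contradicts $\|z(T)\|\le2R$. ∎

## 6. Hyperbolic data

**Lemma 10.** *In case (Res), assume the hypotheses of Lemma 9. Assume also that $a(u(t))\le\theta_0|q(u(t))|$ and $|q(u(t))|\ge d>0$ on $I$, where $\theta_0<1$. Then*
$$\|z(t)\|\le C_0e^{C_1|t|}\Big(\|z(0)\|+\Big|\int_0^t\|f(t')\|\,dt'\Big|\Big),$$
*where $C_0\geq1$ depends only on $\theta_0$, and $C_1=C_1(R,\theta_0,d)$.*

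*Proof.* Put $\theta=a/\bar q$. Then $|\theta|\le\theta_0$ and $|\theta'|\le C(R,d)$. Each operator $\zeta J$ is symmetric for $(\cdot,\cdot)$ and has norm $|\zeta|$. So the energy $\mathcal E=((1+\theta J)y,y)$ satisfies
$$(1-\theta_0)\|y\|^2\le\mathcal E\le2\|y\|^2 .$$
The operator $(1+\theta J)Z$ is skew, because $Z$ is skew and commutes with $\theta J$. By (7),
$$(1+\theta J)\tilde D(a+qJ)=\tilde D\,(q-\theta a)J .$$
This is a product of two anticommuting symmetric operators, so it is also skew. The last term in (6) is bounded. Therefore
$$|\mathcal E'|\le C(R,d)\|y\|^2+4\|y\|\|g\|\le C'(R,d)\|y\|^2+8\|y\|\|f\|.$$
To justify this computation, apply it to $\Pi_my$, integrate in time, and let $m\to\infty$. Gronwall's inequality and $\frac12\|z\|\le\|y\|\le\frac32\|z\|$ complete the proof. ∎

**Proof of Theorem 4.**

*Step 1: a commutator estimate.* For $0<\varepsilon\le1$, put $p(x)=x^s\min(1,\varepsilon x)$ and $\Lambda_\varepsilon=p(\langle D\rangle)$. Note that $\Lambda_1=\langle D\rangle^s$. We claim that, uniformly in $\varepsilon$,
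$$\|\Lambda_\varepsilon\mathcal N(u)-B_u\Lambda_\varepsilon u\|\lesssim\|u\|_{H^s}^2\|\Lambda_\varepsilon u\|.\tag{15}$$
The terms with a derivative are trilinear sums over $k=k_1+k_2+k_3$, with multiplier a constant times $(p(\langle k\rangle)-p(\langle k_3\rangle))k_3$. Let $n_1\ge n_2\ge n_3$ be the numbers $\langle k_j\rangle$ in decreasing order.

This multiplier is $O(p(n_1)n_2)$. If $\langle k_3\rangle\le n_2$, this follows from $p(3n_1)\lesssim p(n_1)$. Otherwise $|k-k_3|\le2n_2$, and $0\le p'\lesssim p(n_1)/n_1$ on $[1,3n_1]$. The term containing $\gamma_1$ has multiplier $O(p(n_1))$. Young's inequality and $\sum\langle k\rangle|u_k|\lesssim\|u\|_{H^s}$ give (15).

*Step 2: existence.* Choose $d>0$ and $\theta_0<1$ such that $a\le\theta_0|q|$ and $|q|\ge d$ on the closed $L^2$ ball of radius $3d$ about $\phi$. Let $\|\psi-\phi\|_{H^s}\le d$, and solve the ordinary differential equation
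$$\partial_tu^n=\Omega u^n+\Pi_n\mathcal N(u^n),\qquad u^n(0)=\Pi_n\psi .$$
For large $n$ we have $\|u^n(0)-\phi\|\le2d$. Put $R_0=4C_0(\|\phi\|_{H^s}+d)$.

As long as $\|u^n\|_{H^s}\le R_0$ and $\|u^n-\phi\|\le3d$, the equation bounds $u^n$ in $\mathcal Z$. Lemma 10 for $z=\Lambda_\varepsilon u^n$, estimate (15) and Gronwall's inequality then give
$$\|\Lambda_\varepsilon u^n(t)\|\le C_0e^{C_2|t|}\|\Lambda_\varepsilon\psi\|.$$
Interpolation between $H^s$ and $H^{s-3}$ gives $\|u^n(t)-u^n(0)\|\le C_3|t|^{1/2}$. The constants $C_2$ and $C_3$ are independent of $n$, $\varepsilon$ and $\psi$.

Choose $T$ with $e^{C_2T}\le2$ and $C_3T^{1/2}<d$. By continuity, both assumed bounds persist on $[-T,T]$. By the Arzelà–Ascoli theorem, a subsequence converges in $C([-T,T];H^{s_1})$, for all $s_1<s$, to a solution $u$ with datum $\psi$. It satisfies $\|u(t)-\phi\|\le3d$, $\|u(t)\|_{H^s}\le R_0$ and
$$\sup_{|t|\le T}\|(1-P_{\le1/\varepsilon})u(t)\|_{H^s}\le2C_0\|\Lambda_\varepsilon\psi\|.\tag{16}$$
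The right side tends to $0$ as $\varepsilon\to0$, uniformly for $\psi$ in compact subsets of $H^s$. In particular, $u\in C([-T,T];H^s)$.

*Step 3: uniqueness and continuity.* Let $\tilde u\in C([-T,T];H^s)$ be any solution. Lemma 10, (14) and Gronwall's inequality give
$$\sup_{|t|\le T}\|\tilde u(t)-u(t)\|\le C\|\tilde u(0)-\psi\|,$$
where $C$ depends on $\tilde u$ only through its $H^s$ bound. This proves uniqueness. Together with the uniform tail bound (16), it also proves continuous dependence in $C([-T,T];H^s)$. ∎
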